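\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ab}{\bar\alpha}
\newcommand{\bro}{\boldsymbol{\rho}}

\title{\bf The Dead Cone in Angle and Momentum:\\ An Analytic Treatment from Charm and Bottom to Top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the joint distribution in momentum and angle of the hadrons which accompany a heavy quark, in the Modified Leading Logarithmic Approximation (MLLA) of QCD. The result holds at finite $N_c$ and is expressed through the momentum spectrum of light-quark events and its first two energy derivatives. The centre of the dead cone is filled at relative order $\sqrt{\alpha_s}$. Integration over angle gives a derivation of the subtraction formula used for charm and bottom jets, corrects its momentum shift, and extends it to next-to-MLLA order. We then treat top-quark jets with finite width and a window on the reconstructed mass. At MLLA accuracy the decay adds only three known angular shapes, which can be projected out. The distribution of a stable top quark is thereby recovered also inside the dead cone, where the extrapolation in the $b$-quark angle fails. All results are analytic; no simulation is used.
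\end{abstract}

\section{Introduction}

A quark of mass $M$ and energy $E_Q\gg M$ radiates little inside a cone of opening $\Theta_0=M/E_Q$ around its flight direction~\cite{DKT1,DKT2}. For a soft gluon of energy $\omega$ the lowest-order probability is
\begin{equation}
 dP\simeq\frac{C_F\alpha_s}{\pi}\,\frac{d\omega}{\omega}\,\frac{\Theta^2\,d\Theta^2}{(\Theta^2+\Theta_0^2)^2}.
 \label{born}
\end{equation}
This \emph{dead cone} has been seen in the angular distribution of subjets at the LHC~\cite{ALICE,CMS} and in hadron momentum spectra at LEP~\cite{KOP23}. The LEP analysis rests on the estimate~\cite{DKT2}
\begin{equation}
 \bar D_Q(\xi,W)\approx\bar D_q(\xi,W)-\bar D_q\Big(\xi-\ln\frac1{\langle x_Q\rangle},\,W_0\Big),\qquad W_0=\sqrt e\,M .
 \label{old}
\end{equation}
Here $\bar D_{Q}$ and $\bar D_{q}$ are the light-hadron spectra per jet in heavy- and light-quark events at c.m.s.\ energy $W$. The variables are $\xi=\ln(W/2E_h)$ and $x_Q=2E_Q/W$.

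Perez-Ramos, Kluth and Ochs have applied Eq.~\eqref{old} to all three heavy flavours~\cite{PKO26,KOP25}. For the top quark they remove the decay radiation by extrapolating the $b$-jet angle $X_B$ to zero, and find agreement at the level of 10--15\% in \textsc{Pythia}. Two problems remain open in this work and in its recent update~\cite{PKO26b}. First, Eq.~\eqref{old} has not been derived in the MLLA; only its integral over $\xi$ has~\cite{SDKK,DFKO}. Second, the extrapolation does not converge to the stable-top distribution at angles inside the cone.

We solve both problems by computing the hadron distribution in energy \emph{and} direction, Eqs.~\eqref{master} and~\eqref{cone}. Its angular integral leads to Eqs.~\eqref{conv} and~\eqref{kernel}, which replace Eq.~\eqref{old}. Applied to top decay, it leads to Eq.~\eqref{estimator}, which replaces the extrapolation.

Several ingredients are known. The evolution scale of a gluon jet emitted by a heavy quark was identified in Ref.~\cite{DFKO}. Corrections to angular ordering for massless emitters were studied in Ref.~\cite{AO}. That secondary radiation enters the dead cone has been seen in simulations~\cite{Chekanov,KOP25} and in the numerical resummation of the Lund $b$-jet plane~\cite{GMS}. The Lund multiplicity with massive quarks is known at next-to-double-logarithmic accuracy~\cite{PanScales}. These works do not give the joint distribution of hadrons obtained below.

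\section{Hadron Flow around a Heavy Quark}

\subsection{Light-Quark Input and Counting of Orders}
\label{sec:count}

Let $\bar D_g(\xi,\kappa)$ be the spectrum of a gluon jet with hardness $\kappa$, the product of its energy and opening angle. We write
\begin{equation}
 \ab=\frac{N_c\alpha_s}{\pi},\qquad \gamma_0=\sqrt{2\ab},\qquad
 \partial=\frac{\partial}{\partial\ln\kappa^2}\Big|_\xi,\qquad P(z)=\frac{1+(1-z)^2}{z}.
\end{equation}
As usual in the MLLA, a derivative in $\xi$ or $\ln\kappa$ counts as $\gamma_0$, and a logarithmic integration as $1/\gamma_0$. Orders are quoted in units of $\bar D_q$. We need two standard results~\cite{Basics}. The first is the MLLA evolution equation
\begin{equation}
 \partial\bar D_q(\xi,\kappa)=\frac{C_F}{2\pi}\int_0^1dz\,\alpha_s(z\kappa)P(z)\,\bar D_g(\xi+\ln z,z\kappa)+O(\gamma_0^3).
 \label{evq}
\end{equation}
To this accuracy $\bar D_q(\xi,\kappa)$ may be taken as the measured $e^+e^-$ spectrum per jet at $W=\kappa$. The second is the pair of leading-order relations
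\begin{equation}
 \partial\bar D_g(\xi,\kappa)\simeq\ab\int_0^1\frac{dz}{z}\,\bar D_g(\xi+\ln z,z\kappa),\qquad
 \bar D_g\simeq\frac{N_c}{C_F}\bar D_q .
 \label{evg}
\end{equation}
Terms suppressed by powers of the hadronic scale are neglected throughout.

Consider hadrons moving in a direction $\hat n$ away from any massless hard parton. All branchings collinear to $\hat n$ are summed in $\bar D_g$. Radiation collinear to a hard parton does not change the colour charge seen at $\hat n$, and it cancels against virtual corrections. The same cancellation holds for gluons softer than the one whose jet contains the hadron.

What remains is a skeleton of gluons at finite angles to each other. Each costs a factor $\alpha_s$ and supplies at most one energy logarithm. A skeleton of $m$ gluons in which $j$ of these logarithms are absent is therefore of order $\gamma_0^{m+j}$; the same type of counting is used in Ref.~\cite{MSS}. The leading term is $O(\gamma_0)$. Through $O(\gamma_0^2)$, which is MLLA accuracy for the angular distribution, there are exactly two contributions:
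\begin{itemize}
\item[(i)] one gluon of any energy, with the exact tree-level matrix element;
\item[(ii)] two soft gluons with $\omega_1\gg\omega_2$, with the exact angular dependence.
\end{itemize}
Soft quark pairs at finite angles, and loop corrections beyond the running of the coupling, start at $O(\gamma_0^3)$.

\subsection{Joint Distribution in Energy and Direction}

Take a quark and an antiquark in a colour singlet, with momenta $p_{1,2}$ and masses $m_{1,2}$. Put $n=(1,\hat n)$ and define
\begin{equation}
 h_i=\frac{m_i}{p_i\cdot n},\qquad a=\frac{2\,p_1\cdot p_2}{(p_1\cdot n)(p_2\cdot n)},\qquad
 \cosh\eta=\frac{p_1\cdot p_2}{m_1m_2},\qquad w=a-h_1^2-h_2^2 .
\end{equation}
We write the exact one-gluon probability as
\begin{equation}
 dP=\frac{C_F\alpha_s}{\pi}\frac{d\omega}{\omega}\frac{d\Omega}{4\pi}\,\mathcal H(\omega,\hat n),\qquad \mathcal H(0,\hat n)=w .
\end{equation}
The mean number of hadrons with energy $\epsilon$ and direction $\hat n$ is then
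\begin{equation}
 \boxed{\;\frac{4\pi\,dN}{d\ln\epsilon\,d\Omega}
 =\big[\,w\,\partial+r\,\partial^2+\ab H\,\big]\,\bar D_q\Big(\ln\frac{\kappa}{2\epsilon},\kappa\Big)+O(\gamma_0^3)\;}
 \label{master}
\end{equation}
with
\begin{align}
 r&=h_1^2(1+\ln h_1^2)+h_2^2(1+\ln h_2^2)-a\big[\ln(h_1h_2)+\eta\coth\eta\big],
 \label{r}\\
 H&=\int_0^\infty\frac{d\omega}{\omega}\Big[\mathcal H(\omega,\hat n)-\tfrac12\,w\,zP(z)\,\theta(1-z)\Big]_{z=2\omega/\kappa}.
 \label{H}
\end{align}
Here $\kappa$ is any scale of the order of the largest gluon energy. The dependence on it cancels between the first and third terms. The formula holds for any quark velocity away from the Coulomb region at threshold.

To derive it, we use stereographic coordinates, as is familiar for massless soft-gluon cascades~\cite{Hatta}. Assign to each momentum the two-vector $\bro_i=\mathbf p_{i\perp}/(p_i\cdot n)$, transverse to $\hat n$. The light-cone decomposition along $n$ gives
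\begin{equation}
 2\,p_i\cdot p_j=(p_i\cdot n)(p_j\cdot n)\big(|\bro_i-\bro_j|^2+h_i^2+h_j^2\big).
 \label{lc}
\end{equation}
Hence the eikonal factor of any dipole in the direction $\hat n$ is $w_{ij}=|\bro_i-\bro_j|^2$, whatever the masses. A gluon at angle $\vartheta$ from $\hat n$ has $|\bro|=\cot(\vartheta/2)$, and $d\Omega/4\pi=d^2\rho/[\pi(1+\rho^2)^2]$. By Eq.~\eqref{lc}, the first gluon $k$ is emitted with the angular measure
\begin{equation}
 d\mu=\frac{d^2\rho}{\pi}\Big[\frac{a}{\Delta_1\Delta_2}-\frac{h_1^2}{\Delta_1^2}-\frac{h_2^2}{\Delta_2^2}\Big],
 \qquad \Delta_i=|\bro-\bro_i|^2+h_i^2 .
\end{equation}
The second gluon is emitted along $\hat n$ with the weight~\cite{Basics}
\begin{equation}
 C_F\,w+\frac{N_c}{2}\,(w_{1k}+w_{k2}-w),
\end{equation}
which is exact in $N_c$. The $C_F$ term cancels against the graphs in which the first gluon is virtual. The correlated part contains
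\begin{equation}
 w_{1k}+w_{k2}-w=2(\bro-\bro_1)\cdot(\bro-\bro_2)=\Delta_1+\Delta_2-a .
 \label{corr}
\end{equation}

Gluons closer than a small angle $\vartheta_c$ are counted as one jet, so we integrate over $|\bro|<R=2/\vartheta_c$. With the measure $d^2\rho/\pi$ understood, and for $R\to\infty$,
\begin{gather}
 \int\frac1{\Delta_i}=\ln\frac{R^2}{h_i^2},\qquad \int\frac{h_i^2}{\Delta_i^2}=1,\qquad
 \int\frac{h_1^2\Delta_2}{\Delta_1^2}=h_1^2\ln\frac{R^2}{h_1^2}+a-2h_1^2,\nonumber\\
 \int\frac{a}{\Delta_1\Delta_2}=\int_0^1\frac{a\,d\tau}{\tau^2h_1^2+(1-\tau)^2h_2^2+\tau(1-\tau)a}=2\eta\coth\eta .
\end{gather}
The third integral follows because $\Delta_2$, averaged over the azimuth around $\bro_1$, equals $\Delta_1+a-2h_1^2$. The fourth uses a Feynman parameter and $a=2h_1h_2\cosh\eta$. Adding the terms, we find
\begin{equation}
 \frac12\int d\mu\,(\Delta_1+\Delta_2-a)=w\ln\frac{4}{\vartheta_c^2}+r ,
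 \label{twog}
\end{equation}
with $r$ given by Eq.~\eqref{r}.

The sum of contributions (i) and (ii) is therefore
\begin{equation}
 \frac{C_F}{\pi}\int\frac{d\omega}{\omega}\,\alpha_s\bigg\{\mathcal H\,\bar D_g\Big(\ln\frac\omega\epsilon,\omega\vartheta_c\Big)
 +\Big(w\ln\frac4{\vartheta_c^2}+r\Big)\,\ab\int^{\omega}\frac{d\omega_2}{\omega_2}\,\bar D_g\Big(\ln\frac{\omega_2}\epsilon,2\omega_2\Big)\bigg\}.
 \label{sum}
\end{equation}
In the second term, which is already $O(\gamma_0^2)$, factors of order one in the hardness and in the energy limits do not matter. By Eq.~\eqref{evg} this term is $(w\ln(4/\vartheta_c^2)+r)\,\partial\bar D_g$. The logarithm thus changes the hardness in the first term from $\omega\vartheta_c$ to $2\omega$, and $\vartheta_c$ drops out. By Eq.~\eqref{evq}, the term with $r$ equals $r\,\partial^2\bar D_q$.

Finally, we add and subtract $\frac12wzP(z)\theta(1-z)$ in $\mathcal H$. The added term gives $w\,\partial\bar D_q$ by Eq.~\eqref{evq}. The remainder is dominated by $\omega\sim\kappa$, where $(C_F\alpha_s/\pi)\bar D_g\simeq\ab\bar D_q$, and gives $\ab H\bar D_q$. This establishes Eq.~\eqref{master}.

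\subsection{Filling of the Dead Cone}

For $E_Q\gg M$ we measure the angle $\Theta$ from the final heavy quark, of energy $E_Q$, and put $\zeta=\ln(E_Q/E_h)$. Equation~\eqref{master} becomes
\begin{equation}
 \boxed{\;\frac{dN}{d\zeta\,d\Theta^2}=\frac{1}{(\Theta^2+\Theta_0^2)^2}
 \bigg\{\Theta^2\,\partial+\Theta_0^2\Big[1-\ln\Big(1+\frac{\Theta^2}{\Theta_0^2}\Big)\Big]\partial^2+\Theta_0^2\,\frac{\ab}{4}\bigg\}\bar D_q(\zeta,\kappa_\Theta)\;}
 \label{cone}
\end{equation}
with $\kappa_\Theta^2=M^2+E_Q^2\Theta^2$. This is the MLLA extension of Eq.~\eqref{born} to hadrons.

To see this, go to the rest frame of the final heavy quark. The rest of the event acts there as one light-like colour source $\bar n$. For a hadron at angle $\theta^*$ from $\bar n$,
\begin{equation}
 y\equiv\sin^2\frac{\theta^*}{2}=\frac{\Theta_0^2}{\Theta^2+\Theta_0^2},\qquad \zeta=\ln\frac{M}{2\epsilon y}.
\end{equation}
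As $m_2\to0$, the square bracket in Eq.~\eqref{r} tends to $\ln a$. With $h_1=1$ and $a=1/y$ we obtain
\begin{equation}
 w(y)=\frac{1-y}{y},\qquad r(y)=1+\frac{\ln y}{y}.
 \label{wr}
\end{equation}
For two massless sources the same limit gives $r=-w\ln w$.

The quasi-collinear probability~\cite{CDT} for a gluon with energy fraction $z$ and $k_\perp=zE_Q\Theta$ is
\begin{align}
 dP&=\frac{C_F\alpha_s}{2\pi}\,\frac{dz\,dk_\perp^2}{k_\perp^2+z^2M^2}\Big[P(z)-\frac{2z(1-z)M^2}{k_\perp^2+z^2M^2}\Big]\nonumber\\
 &=\frac{C_F\alpha_s}{2\pi}\,dz\,dy\,\big[w(y)P(z)+z\big].
\end{align}
The rest-frame energy of the gluon obeys $2\omega y/M=z/(1-z)$. For $\kappa=M/y$ the variable in Eq.~\eqref{H} coincides with $z$ in the soft limit. The terms proportional to $w$ then cancel, and $H=\frac12\int_0^1z\,dz=\frac14$. Changing the second argument of $\bar D_q$ from $M/y$ to $M/\sqrt y=\kappa_\Theta$ at fixed $\zeta$ replaces $r$ by $r-w\ln y=1+\ln y$. Thus
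\begin{equation}
 T_0\equiv\frac{dN}{d\zeta\,dy}=\Big[w(y)\,\partial+(1+\ln y)\,\partial^2+\frac{\ab}{4}\Big]\bar D_q\Big(\zeta,\frac{M}{\sqrt y}\Big),
 \label{T0}
\end{equation}
which is Eq.~\eqref{cone}.

The first term is the Born pattern, evaluated at the scale found in Ref.~\cite{DFKO}. The second integrates to zero over $y$, as it must for that scale to describe the total multiplicity. It moves hadrons from the surrounding region into the cone. The third comes from hard gluons which flip the quark helicity.

The density at the centre does not vanish:
\begin{equation}
 \Theta_0^2\,\frac{dN}{d\zeta\,d\Theta^2}\Big|_{\Theta=0}=\Big(\partial^2+\frac{\ab}{4}\Big)\bar D_q(\zeta,M).
 \label{centre}
\end{equation}
The yield per unit $\ln\Theta$ therefore falls as $\Theta^2$, not as $\Theta^4$. After integration over $\zeta$ one has $\partial\simeq\gamma_0/2$, and the ratio of the densities at $\Theta=0$ and $\Theta=\Theta_0$ is $3\gamma_0$ to first order. This is about $1.4$ already for $\alpha_s=0.11$. At that size higher orders matter, but no pronounced hole should be expected in the inclusive hadron flow, even for a stable top quark. The weakening of the central dip from primary gluons to final partons found in Ref.~\cite{KOP25} is in line with this result.

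\section{Momentum Spectra in Charm and Bottom Quark Jets}

\subsection{The Subtraction Formula at Next-to-MLLA Order}

Let $\bar F_Q(\xi_Q,W)$ be the distribution of the primary heavy hadron in $\xi_Q=\ln(1/x_Q)$. For $W\gg M$,
\begin{equation}
 \bar D_Q(\xi,W)=\bar D_q(\xi,W)-\int_0^\xi d\xi_Q\,\bar F_Q(\xi_Q,W)\,K(\xi-\xi_Q).
 \label{conv}
\end{equation}
The kernel $K$ is independent of $W$ to all orders, and it is given by
\begin{equation}
 \boxed{\;K(\xi)=\bigg[1+\Big(\frac{\pi^2}{6}+\frac12\Big)\partial^2+\Big(\frac{\pi^2}{3}-\frac54\Big)\frac{\ab}{2}\bigg]\bar D_q(\xi,W_0)+O(\gamma_0^3)\;}
 \label{kernel}
\end{equation}

The first statement follows from collinear factorization~\cite{MN,NW}. Decay products of heavy hadrons are excluded from both spectra. We define $\bar F_Q$ as the heavy-hadron spectrum in $Q\bar Q$ events minus that in light-quark events, which removes secondary pairs. Take moments $\int d\xi\,e^{-j\xi}(\dots)$. In events of primary flavour $f$, the spectrum of any hadron species is $C_{\rm ns}(j,W/\mu)\,D_f(j,\mu)$ plus terms independent of $f$. Here $C_{\rm ns}$ is the charge-even non-singlet coefficient function and $D_f$ is the fragmentation function.

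The moments of $\bar D_q-\bar D_Q$ and of $\bar F_Q$ thus depend on $W$ only through the same factor $C_{\rm ns}$, up to powers of $M/W$. Their ratio is independent of $W$, which is Eq.~\eqref{conv}.

We may therefore compute $K$ at a large but fixed value of $W/M$. There the moments of $\bar F_Q$ are $1+O(\alpha_sj,\alpha_s^2)=1+O(\gamma_0^3)$, so that $K=\bar D_q-\bar D_Q$. We obtain $2\bar D_Q$ by integrating Eq.~\eqref{master} over all directions in the c.m.s., with $\kappa=W$. With $\lambda=\sin^2(\Theta/2)$,
\begin{equation}
 h_i=\frac{e^{-\eta/2}}{d_i},\qquad d_1=\lambda+e^{-\eta}(1-\lambda),\qquad d_2=1-\lambda+e^{-\eta}\lambda .
\end{equation}
Up to powers of $M^2/W^2$ one has $\eta=\ln(W^2/M^2)$ and $a=1/(d_1d_2)=1/d_1+1/d_2$. The integrals over $0<\lambda<1$ are
\begin{equation}
 \int h_i^2=1,\qquad\int a=2\eta,\qquad\int h_i^2\ln h_i^2=\eta-2,\qquad\int a\ln(d_1d_2)=-\eta^2-\frac{\pi^2}{3}.
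\end{equation}
In terms of $L=\eta-1=\ln(W^2/W_0^2)$ they give
\begin{equation}
 \int w=2L,\qquad \int r=-L^2-1-\frac{\pi^2}{3}.
\end{equation}
The angle-integrated gluon spectrum in $Q\bar Q$ events is~\cite{CNO}
\begin{equation}
 \frac{dP}{dz}=\frac{C_F\alpha_s}{\pi}P(z)\big[L+\ln(1-z)\big],\qquad z=\frac{2\omega}{W}.
\end{equation}
Hence $\int H=\int_0^1dz\,P(z)\ln(1-z)=\frac54-\frac{\pi^2}{3}$. Collecting the three terms,
\begin{equation}
 \bar D_q-\bar D_Q=\bigg[1-L\partial+\frac{L^2}{2}\partial^2+\Big(\frac{\pi^2}{6}+\frac12\Big)\partial^2+\Big(\frac{\pi^2}{3}-\frac54\Big)\frac{\ab}{2}\bigg]\bar D_q(\xi,W).
\end{equation}
The first three terms are the Taylor expansion of $\bar D_q(\xi,W_0)$, and Eq.~\eqref{kernel} follows. The cancellation of $L$, which factorization requires, is a check of Eq.~\eqref{r}.

\subsection{Comparison with the Earlier Estimate}

The convolution in Eq.~\eqref{conv}, with $K=\bar D_q(\xi,W_0)$, was tried as an ansatz in Ref.~\cite{KOP23}. We see that its form is exact. Expanding it to first order in $\partial/\partial\xi$ shows that Eq.~\eqref{old} holds in the MLLA after the replacement
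\begin{equation}
 \ln\frac{1}{\langle x_Q\rangle}\ \longrightarrow\ \Big\langle\ln\frac1{x_Q}\Big\rangle .
\end{equation}
The second quantity is the larger one, by Jensen's inequality. In leading-logarithmic evolution the moments of $\bar F_Q$ are
\begin{equation}
 \exp\Big[t\int_0^1dz\,\frac{1+z^2}{1-z}\,(z^j-1)\Big],\qquad t=\int_{M^2}^{W^2}\frac{d\mu^2}{\mu^2}\frac{C_F\alpha_s}{2\pi}.
\end{equation}
The old shift is then $4t/3$ and the correct one is $(\pi^2/3-5/4)\,t$, larger by a factor $1.53$. For $t=O(1)$ the difference is itself an MLLA term.

The next-to-MLLA terms in Eq.~\eqref{kernel} are not small. For the integral over $\xi$, the asymptotic value $\partial^2\simeq\ab/2$ turns the bracket into $1+2.0\,\alpha_s$, or $1.46$ for $\alpha_s(M_b)=0.23$. Two $\pi^2$-enhanced parts of this multiplicity correction were estimated in Ref.~\cite{DFKO}, with the result $1.27$. The data quoted there require about $1.19$. The sign is therefore right, but the asymptotic estimate overshoots, and further orders matter for bottom and more so for charm. In applications $\partial^2\bar D_q$ can be taken from measured spectra.

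\section{Recovering the Dead Cone in Top-Quark Jets}

\subsection{Event Selection and Variables}

We consider $t\to b\ell\nu$ for $W\gg M$. As in Refs.~\cite{MST,KOP25}, the total momentum $q$ of the $b$ jet and the leptons is required to satisfy $|\sqrt{q^2}-M|<\delta$. We assume $\Lambda_{\rm QCD}\ll\Gamma\lesssim\delta\ll M$, where $\Gamma$ is the top width. The logarithms of ratios of $M$, $\delta$ and $\Gamma$ are counted like the other energy logarithms.

We work in the rest frame of $q$. Each hadron has an energy $\epsilon$ and two angular variables: $y$, defined above, and
\begin{equation}
 u=\sin^2(\theta_{hb}/2),
\end{equation}
where $\theta_{hb}$ is its angle to the $b$-jet axis $\hat b$. The $b$ jet is a narrow cone $u<u_0$, and only hadrons outside it are counted. Corrections which vanish as powers of $u_0$, $\delta/M$ or $M/W$ are neglected.

The top quarks are taken to be unpolarized, so that $\hat b$ is isotropic. A polarized sample can be reduced to this case. Since the decay density matrix is proportional to $1+\boldsymbol\sigma\cdot\hat\ell$~\cite{JK}, it suffices to weight the events in $\hat\ell\cdot\hat b$ so that the mean of this variable vanishes.

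The measured quantity is the number of hadrons per selected event,
\begin{equation}
 T(\epsilon,y,u)=\frac{dN}{d\ln\epsilon\,dy\,du}.
\end{equation}
It includes an average over the azimuth of the decay around the hadron direction.

\subsection{Production, Decay and Interference}

Through $O(\gamma_0^2)$, for any width and window in the above range,
\begin{equation}
 \boxed{\;T(\epsilon,y,u)=T_0(\epsilon,y)+c_1(\epsilon)\,w(u)+c_2(\epsilon)\,r(u)+c_3(\epsilon)\,\Phi(y,u)\;}
 \label{top}
\end{equation}
Here $T_0$ is the stable-top distribution~\eqref{T0}, and $w$ and $r$ are the functions~\eqref{wr}. The third shape is
\begin{equation}
 \Phi(y,u)=-(w_>+w_<)\ln w_>-2w_<-r(y)-r(u),
 \label{Phi}
\end{equation}
where $w_>$ and $w_<$ are the larger and the smaller of $w(y)$ and $w(u)$. The coefficients $c_i$ do not depend on either angle.

To derive this, we evaluate the two contributions of Sec.~\ref{sec:count}. In the $\bro$ plane the top quark sits at the origin, $|\bro_{\bar n}|^2=w(y)$ and $|\bro_b|^2=w(u)$. The azimuthal average rotates $\bro_b$ about the origin, together with any gluon emitted in the decay.

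\paragraph{One gluon.}
The known soft amplitude for production and decay~\cite{KSO,ODKS} takes the form
\begin{equation}
 \frac{\bro_{\bar n}}{S}-\frac{\bro_b}{S+2M\omega},\qquad S=q^2-M^2+iM\Gamma .
\end{equation}
We square it, integrate over the window and divide by the Born rate in the window. This gives
\begin{equation}
 \mathcal H=\mathcal H_0+p(\omega)\,w(u)-2\chi(\omega)\,\bro_{\bar n}\cdot\bro_b ,
\end{equation}
where $\mathcal H_0$ refers to a stable quark and includes its hard radiation. The functions $p$ and $\chi$ depend only on $\omega$ and tend to one for $\omega\ll\Gamma$. They are power suppressed for $\omega\gg\delta$ and $\omega\gg\Gamma$, respectively. Hard gluons from the decay are thus absent outside the $b$ jet. The interference term vanishes in the azimuthal average at every $\omega$, and the decay term is proportional to $w(u)$.

\paragraph{Two gluons.}
Gluons with $\omega\gg\Gamma$ are radiated independently in production and in decay. Gluons with $\omega\ll\Gamma$ see only the final partons~\cite{KSO,ODKS}. If either gluon has $\omega\sim\Gamma$ or $\omega\sim\delta$, an energy logarithm is lost and the term is $O(\gamma_0^3)$. Virtual decay gluons above $\delta$ give a factor which cancels in the normalization. Three orderings remain.

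(a) $\omega_1\gg\omega_2\gg\Gamma$. Gluons from different stages are uncorrelated. A pair from the production gives $r(y)$, by Eq.~\eqref{twog}. A pair from the decay, which needs $\omega_1<\delta$, gives $r(u)$.

(b) $\omega_1\gg\Gamma\gg\omega_2$. The second gluon sees $\bar n$, $b$ and the first gluon. By Eq.~\eqref{corr} its correlated weight is $2(\bro-\bro_{\bar n})\cdot(\bro-\bro_b)$. If the first gluon comes from the production, its distribution does not depend on $\bro_b$. The average then replaces $\bro_b$ by zero, the position of the top quark, and we obtain $r(y)$ again. If it comes from the decay, we rotate $\bro_{\bar n}$ instead, which is equivalent, and obtain $r(u)$.

(c) $\Gamma\gg\omega_1\gg\omega_2$. Both gluons come from the massless dipole $(\bar n,b)$. The finite part of Eq.~\eqref{twog} is $-w_{\bar nb}\ln w_{\bar nb}$, with
\begin{gather}
 w_{\bar nb}=w_>+w_<-2\sqrt{w_>w_<}\,\cos\phi,\nonumber\\
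 \ln w_{\bar nb}=\ln w_>-2\sum_{k\ge1}\Big(\frac{w_<}{w_>}\Big)^{k/2}\frac{\cos k\phi}{k}.
\end{gather}
Its average over $\phi$ is $-(w_>+w_<)\ln w_>-2w_<=r(y)+r(u)+\Phi(y,u)$.

In each case the coefficient of $\ln\vartheta_c$ is the one-gluon weight at $\omega_1$, so it is absorbed in the gluon jet as in Eq.~\eqref{sum}. The terms with $r(y)$ cover the whole range of $\omega_1$ and, together with $\mathcal H_0$, build up $T_0$. The terms with $r(u)$ cover $\omega_1<\delta$, and those with $\Phi$ cover $\omega_1<\Gamma$. This gives Eq.~\eqref{top}, with
\begin{gather}
 c_1=\frac{C_F}{\pi}\int\frac{d\omega}{\omega}\,\alpha_s\,p(\omega)\,\bar D_g\Big(\ln\frac\omega\epsilon,2\omega\Big),\nonumber\\
 c_2\simeq\partial^2\bar D_q\Big(\ln\frac\delta\epsilon,2\delta\Big),\qquad
 c_3\simeq\partial^2\bar D_q\Big(\ln\frac\Gamma\epsilon,2\Gamma\Big).
\end{gather}
The separation below does not use these values.

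\subsection{Separation of Production and Decay Radiation without Extrapolation}

Equation~\eqref{top} explains both the success and the failure of the extrapolation to $X_B=0$. At leading order the decay radiation vanishes at $u=1$, where the $b$ quark is opposite \emph{to the hadron} in the top rest frame. A forward $b$ quark corresponds instead to $u=1-y$, and leaves the term
\begin{equation}
 c_1\,w(1-y)=c_1\,\frac{\Theta_0^2}{\Theta^2}.
\end{equation}
This is small far outside the cone, and the mass window confines it to $\epsilon\lesssim\delta$. It is nevertheless of leading order in $\gamma_0$, and it diverges at the centre, as observed in Ref.~\cite{PKO26b}.

All three decay terms can be removed using the data alone. The function $\Phi$ is the only term in Eq.~\eqref{top} which is not a sum of a function of $y$ and a function of $u$. Choose two angles $y_1,y_2$ with $w_1=w(y_1)<w_2=w(y_2)$. At fixed $\epsilon$, Eq.~\eqref{Phi} gives
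\begin{equation}
 c_3=\frac{T(y_1,y_2)+T(y_2,y_1)-T(y_1,y_1)-T(y_2,y_2)}{2\,[\,w_2-w_1-w_1\ln(w_2/w_1)\,]}.
 \label{c3}
\end{equation}
The denominator is positive because $\ln x<x-1$ for $x>1$.

Next take any weight $\varphi(u)$ with
\begin{equation}
 \int du\,\varphi=1,\qquad\int du\,\varphi\,w=0,\qquad\int du\,\varphi\,r=0 .
 \label{cond}
\end{equation}
Such weights exist on every interval of $u$, since $r=1-(1+w)\ln(1+w)$ is not linear in $w$. The $b$ jet and its surroundings can therefore be excluded. For $u_0\to0$ a solution on the full range is
\begin{equation}
 \varphi(u)=u\,(7-48u+54u^2).
\end{equation}
Indeed, $\int\varphi=\frac72-16+\frac{27}2=1$, $\int\varphi/u=7-24+18=1$ and $\int\varphi\ln u/u=-7+12-6=-1$. These three relations are equivalent to Eq.~\eqref{cond}. Inserting Eq.~\eqref{top}, we obtain
\begin{equation}
 \boxed{\;T_0(\epsilon,y)=\int du\,\varphi(u)\,\big[\,T(\epsilon,y,u)-c_3(\epsilon)\,\Phi(y,u)\,\big]+O(\gamma_0^3)\;}
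 \label{estimator}
\end{equation}

The residual decay radiation is of relative order $\alpha_s$, compared with order one at $X_B=0$. Equation~\eqref{estimator} holds at $y=1$ as well, where it gives access to the central density~\eqref{centre}. For $\epsilon\gg\Gamma$ the coefficient $c_3$ vanishes, and the procedure consists of giving each hadron the weight $\varphi(u)$. The $\xi$ spectrum follows from $\xi=\zeta+\ln(1/x_Q)$ by integrating over angle. Its error is $O(\gamma_0^3)$, the same as that of Eq.~\eqref{kernel}.

\section{Common Picture for the Three Heavy Quarks}

In the variables $\zeta$ and $y$ the distribution~\eqref{T0} does not depend on the collision energy. The flavour enters only through $M$. Charm, bottom and top jets thus probe one function, the light-quark spectrum, at the scales $\kappa_\Theta\ge M$. Outside the cone they measure its first derivative. At the centre they measure the combination~\eqref{centre}, whose relative size decreases only as $\sqrt{\alpha_s(M)}$.

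The energy $W$ returns in the $\xi$ spectrum through the light-quark term and through the energy loss of the heavy quark in Eq.~\eqref{conv}. For the top quark, the decay produces a second dead-cone pattern with the same functions $w$ and $r$, oriented by the $b$ quark instead of the recoil. The two patterns can be separated because their axes are independent.

\section{Outlook}

The results follow from soft and collinear factorization, to the orders stated. They have not been compared with differential data or with event generators. In particular, the gain over the extrapolation method is established as an order in $\sqrt{\alpha_s}$; its numerical size remains to be determined. The weight $\varphi$ changes sign and has $\int\varphi^2du\approx13$, so it has a statistical cost. The scales $\Gamma$ and $\delta$ are only a few GeV, and hadronization corrections to the three shapes in Eq.~\eqref{top} may be visible. The ultrasoft excess in bottom jets~\cite{KOP23} and the region $x\to1$ lie outside the expansion used here.

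Two tests suggest themselves. Equations~\eqref{cone} and~\eqref{conv} can be compared with $Z\to b\bar b$ events in which the tracks from $B$ decays are removed, using only measured spectra as input. Equation~\eqref{top} can be checked in top events before any subtraction, since three coefficients per energy bin must describe the whole dependence on $u$ at every $y$. The next order of the angular distribution requires the full $O(\alpha_s^2)$ soft emission from a massive dipole, for which the ingredients are collected in Ref.~\cite{Bason}.

\end{document}
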